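\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Garbage collection with choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the standard model of garbage collection in a flash memory with $N$ blocks of $b$ slots under uniform random writes. We prove that Van Houdt's mean-field equation for the $d$-choices rule has a globally attracting fixed point for every $b$, every $d$ and every utilization. This was left open in 2013 for $b>2$. The reason is that the equation becomes an $\ell^1$ contraction when time is counted in writes instead of erasures.

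We then show that the finite system settles within $O(N^{-1/2})$ of the fixed point, with a constant that depends neither on the block size nor on the rule. The bound covers the greedy rule, whose drift is discontinuous, and gives an explicit error term for the classical Lambert function formula for its write amplification. The main tool is a smoothing of the $\ell^1$ norm which retains the sign property responsible for the contraction.
\end{abstract}

\maketitle

\section{Introduction}

Store $M$ pages in $N$ blocks, each of which has $b$ slots, and call the number of pages in a block its \emph{load}. The system evolves in cycles. A cycle begins with the selection of one block, the \emph{victim}. If the victim has load $J$, it is erased and its $J$ pages are copied back into it, which leaves $K=b-J$ free slots. Then $K$ \emph{writes} take place. In each of them, one of the $M$ pages is drawn uniformly at random and is moved to a free slot of the victim. The slot it came from, which may itself lie in the victim, cannot be used again until its block is next erased. If the victim is a least loaded one among $d$ blocks sampled uniformly at random, we speak of the \emph{$d$-choices rule}. If it is a least loaded one among all blocks, we speak of the \emph{greedy rule}.

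This is the basic model of a solid state drive, and of a log-structured file system \cite{RO}. A cycle fills $b$ slots but serves only $K$ writes. The long-run ratio of the two is the \emph{write amplification}, which governs the speed and the lifetime of the device. It is usually computed by supposing that the distribution of loads comes to rest and solving the resulting balance equations. That it comes to rest is not evident. Blocks that are filled together lose their pages at the same pace and tend to be selected together, so one could imagine waves that circulate forever. We show that this does not happen.

\subsection*{Main result}

Write $\rho=M/(bN)\in(0,1)$ for the utilization and put $s=1-\rho$. A \emph{rule} is given by a random variable $U$ in $[0,1]$ whose distribution function $\Psi$ is concave on $[0,1]$. In each cycle we sort the blocks by increasing load, draw an independent copy of $U$, and take as victim the block of rank $\max(1,\lceil NU\rceil)$. Concavity says that lower ranks are at least as likely as higher ones. The $d$-choices rule has $\Psi(u)=1-(1-u)^d$, and the greedy rule has $\Psi\equiv1$.

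Let $F_i(n)$ be the fraction of blocks with load less than $i$ after $n$ cycles. The \emph{profile} $F(n)$ is a Markov chain with values in
\[
\Delta=\Big\{F\in\R^b:\ 0\le F_1\le\dots\le F_b\le1,\ \sum_{i=1}^bF_i=sb\Big\}.
\]
We always put $F_{b+1}=1$. Distances are measured with
\[
|z|_1=\sum_{i=1}^b|z_i|,\qquad \|z\|=|z|_1/b,
\]
so that $\|F-G\|\le1$ is the Wasserstein distance between two distributions of loads, in units of a full block.

When $\Psi(0)=0$, the mean-field equation on the time scale $t=n/N$ is
\begin{equation}\label{eq:ode}
\frac{dF_i}{dt}=-\Psi(F_i)+\kappa(F)\,i\,(F_{i+1}-F_i),\qquad
\kappa(F)=\frac1{\rho b}\sum_{j=1}^b\Psi(F_j).
\end{equation}
For the $d$-choices rule and $w_i=1-F_i$, it reads
\[
\frac{dw_i}{dt}=1-w_i^d-\Big(b-\sum_{j=1}^bw_j^d\Big)\frac{i(w_i-w_{i+1})}{\rho b}.
\]
This system was introduced by Van Houdt \cite{VH}, who showed that it describes the chain on bounded time intervals as $N\to\infty$. To draw conclusions about the steady state, one needs a fixed point that attracts all solutions. He established this for $b=2$ and left the general case open, with numerical evidence in its favor. We know of no later proof. Blocks in actual devices have dozens to thousands of slots.

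In the statements below, $F^*\in\Delta$ and $\kappa_*>0$ denote the equilibrium constructed in Lemma~\ref{lem:equilibrium}. They depend only on $b$, $\rho$ and $\Psi$.

\begin{theorem}\label{thm:ode}
Let $b\ge1$ and $\rho\in(0,1)$, and let $\Psi$ be a rule with $\Psi(0)=0$. For every initial value in $\Delta$, equation \eqref{eq:ode} has a unique solution in $\Delta$. The distance $\|F(t)-F^*\|$ is nonincreasing, and
\[
\|F(t)-F^*\|\le e^{-st/\rho}\,\|F(0)-F^*\|\qquad\text{for all }t\ge0.
\]
\end{theorem}

Our second theorem concerns the chain itself. Let $K_n$ be the number of writes in the $n$-th cycle, and set
\[
A_N=\lim_{n\to\infty}\frac{nb}{K_1+\dots+K_n},\qquad A=\frac1{\rho\kappa_*}.
\]
The limit exists almost surely because the chain is finite.

\begin{theorem}\label{thm:chain}
For every $N$, $b$ and $\rho$, every rule and every initial state,
\begin{equation}\label{eq:main-profile}
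\big(\E\|F(n)-F^*\|^2\big)^{1/2}\le e^{-sn/(\rho N)}\|F(0)-F^*\|+\frac{12}{\sqrt{sN}}
\qquad\text{for all }n\ge0.
\end{equation}
Moreover, almost surely,
\begin{equation}\label{eq:main-wa}
\Big|\frac1{A_N}-\frac1A\Big|\le\frac{16}{\rho s^2\sqrt{sN}}.
\end{equation}
\end{theorem}

The error term in \eqref{eq:main-profile} involves only $sN$, the spare capacity counted in blocks. In particular, $b$ and $\Psi$ may depend on $N$ in any way. Thus the theorem covers a growing number of choices, sampling without replacement, and every other selection procedure whose rank probabilities are fixed and nonincreasing. Proposition~\ref{prop:smooth} shows that the order $N^{-1/2}$ in \eqref{eq:main-profile} is optimal, and that $A_N=A+O(1/N)$ when $b$ and $d$ are fixed.

We also determine $A$ up to an error of order $1/b$ for every rule (Proposition~\ref{prop:large-b}). For the greedy rule the outcome is the following.

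\begin{corollary}\label{cor:lambert}
Let $W$ be the principal branch of the Lambert function. Under the greedy rule, for all $N$, $b$ and $\rho$, almost surely,
\[
\Big|\frac1{A_N}-1-\rho\,W\big(-\rho^{-1}e^{-1/\rho}\big)\Big|\le\frac{12}{\rho b}+\frac{16}{\rho s^2\sqrt{sN}}.
\]
\end{corollary}

\subsection*{Methodology}

In \eqref{eq:ode}, the factor $\kappa(F)$ is the rate at which pages are rewritten. Dividing by it makes the second term linear and turns the first into a multiple of the probability vector $\Psi(F_i)/\sum_j\Psi(F_j)$. The linear term contracts $\ell^1$ distances at rate one. The normalized term does not expand them, for a reason that involves only signs: subtracting an average from the vector $(\sgn(F_i-G_i))_i$ cannot reverse the sign of a nonzero entry.

For the chain, the usual next step would be to smooth the norm and apply Taylor's formula. The resulting bounds depend on the modulus of continuity of the drift, which deteriorates as $d$ grows. For the greedy rule the drift is discontinuous at $F^*$ itself. We therefore smooth the norm in the dual variable, using a penalty weighted by the equilibrium selection probabilities. The gradient of the smoothed norm is an explicit truncation of $F-F^*$, rescaled in each coordinate, and it still has the sign property. Convexity and monotonicity then take the place of Taylor's formula, and no derivative of $\Psi$ appears.

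\subsection*{Discussion}

The Lambert function formula goes back, in an implicit form, to work on log-structured file systems \cite{Robinson}. It was derived for flash memory in \cite{XK,Desnoyers}. Bux and Iliadis \cite{BI} computed the equilibrium of the greedy rule for finite $b$. These derivations start from a large system in steady state. Our contribution is the proof that this state is reached, together with bounds for finite $N$, $b$ and $n$. Yang, Misra and Rubenstein \cite{YMR} proved that the greedy rule is optimal for memoryless workloads. A different mean-field model is analyzed by Li, Lee and Lui \cite{LLL}.

The role of a global attractor in passing to stationary laws is explained in \cite{BLB}. Ying \cite{Ying} and Gast \cite{Gast} obtain rates for smooth drifts, assuming global attraction and exponential stability. Theorem~\ref{thm:ode} supplies these assumptions for fixed $b$ and $d$. Those general results do not give uniformity in $b$ and $d$, and they do not apply to the greedy rule.

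Several of our tools have precedents. Order-preserving maps that conserve an integral are nonexpansive in $L^1$ \cite{CT}, and cooperative systems with a first integral have a well-developed convergence theory \cite{Mier}. After the time change, \eqref{eq:ode} is such a system. Maillard and Paquette \cite{MP} encode a choice rule for interval splitting by a distribution function $\Psi$, and use its monotonicity to differentiate a weighted $L^1$ distance between distribution functions. We use the same encoding, and Section~\ref{sec:contraction} uses their sign argument. Smoothed norms serve as Lyapunov functions for contractive stochastic approximation in \cite{CMSS}. The sign condition that we impose on the gradient is akin to a condition of Dupuis and Ishii \cite{DI} for reflected processes.

\subsection*{Open questions}

All our results assume uniform writes. If some pages are written more often than others, as in \cite{VHhot}, then the load of a block no longer determines how fast it empties, and our argument does not apply. We do not know whether that mean-field equation always has a global attractor. It would also be interesting to know whether \eqref{eq:main-wa} holds with $1/N$ in place of $N^{-1/2}$, uniformly in $b$ and $\Psi$.

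\subsection*{Overview of the article}

Section~\ref{sec:definitions} constructs the equilibrium and breaks a cycle into elementary steps. Theorem~\ref{thm:ode} is proved in Section~\ref{sec:contraction}. The smoothed norm is introduced in Section~\ref{sec:V}, and its drift is bounded in Section~\ref{sec:drift}. Section~\ref{sec:proof} deduces Theorem~\ref{thm:chain}. Section~\ref{sec:profile} studies the equilibrium and proves Corollary~\ref{cor:lambert}.

\section{Definitions}\label{sec:definitions}

Sums without limits run over $1\le i\le b$, inequalities between vectors hold coordinatewise, and $\one=(1,\dots,1)$. Since $\Psi$ is a concave distribution function, it is continuous on $[0,1]$ and satisfies $\Psi(u)\ge u$. Put $\Psi_0(u)=\Psi(u)$ for $u>0$ and $\Psi_0(0)=0$. If a cycle starts from the profile $F$, then
\begin{equation}\label{eq:victim}
\Prob(J<i)=\Psi_0(F_i),\qquad \E K=\sum\Psi_0(F_i)\ge sb.
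\end{equation}
For $G\in\R^b$, with $G_{b+1}=1$, we write
\[
(DG)_i=i(G_{i+1}-G_i).
\]
We will often use the summation by parts formula
\begin{equation}\label{eq:abel}
\sum i(a_{i+1}-a_i)=b\,a_{b+1}-\sum a_i.
\end{equation}
It shows in particular that $\sum(DF)_i=\rho b$ for $F\in\Delta$.

\begin{lemma}\label{lem:equilibrium}
There is a unique pair $(F^*,\kappa_*)\in\Delta\times(0,\infty)$ such that the numbers $q_i=\kappa_*(DF^*)_i$ satisfy
\begin{equation}\label{eq:equilibrium}
\Psi_0(F_i^*)\le q_i\le\Psi(F_i^*),\qquad 1\le i\le b.
\end{equation}
Setting $q_{b+1}=1$ and $Q=\sum q_i$, we have
\begin{equation}\label{eq:q}
F_i^*\le q_i\le q_{i+1},\qquad sb\le Q=\kappa_*\rho b\le b.
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa>0$ and $y\in[0,1]$, the condition $\Psi_0(x)\le\kappa i(y-x)\le\Psi(x)$ has exactly one solution $x\in[0,y]$. It is $0$ if $\kappa iy\le\Psi(0)$, and otherwise it is the root of $\Psi(x)=\kappa i(y-x)$. This solution is continuous and nondecreasing in $(\kappa,y)$, and it is strictly increasing in $\kappa$ where it is positive. It satisfies $x\le\kappa i$ and $y-x\le1/(\kappa i)$.

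Starting from $F_{b+1}=1$, each $\kappa$ therefore determines $F_b\ge\dots\ge F_1\ge0$. Their sum is continuous in $\kappa$, tends to $0$ as $\kappa\to0$ and to $b$ as $\kappa\to\infty$, and is strictly increasing where it is positive. So it equals $sb$ for exactly one $\kappa$.

We have $q_i\ge\Psi_0(F_i^*)\ge F_i^*$. If $F_{i+1}^*>0$, then $q_i\le\Psi(F_{i+1}^*)=q_{i+1}$, and otherwise $q_i=0$. The statement about $Q$ follows by summing.
\end{proof}

To follow the chain during a cycle, define the \emph{virtual load} of the victim as its load plus its number $r$ of free slots. For the other blocks, the virtual load is the load. Let $G_i$ be the fraction of blocks with virtual load less than $i$. Then
\begin{equation}\label{eq:sumG}
\sum G_i=sb-r/N,\qquad 0\le r\le b,
\end{equation}
and $G=F$ between cycles, when $r=0$. A cycle is made of steps of two kinds.

The \emph{erasure} raises the virtual load of the victim from $J$ to $b$. It subtracts $1/N$ from $G_i$ for each $i>J$.

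A \emph{write} lowers by one the virtual load of the block from which the page is taken, whether or not that block is the victim. It changes no other virtual load. If $i_0$ is the current virtual load of the victim, a write therefore adds $1/N$ to a single coordinate of $G$, and this coordinate is $i$ with probability
\begin{equation}\label{eq:beta}
\beta_i=\frac{(DG)_i}{\rho b}-\frac rM\,1_{\{i=i_0\}}.
\end{equation}
Throughout a cycle that starts from $F$, and at its end, we have
\begin{equation}\label{eq:GF}
|G-F|_1\le 2b/N.
\end{equation}

\section{Contraction of the deterministic evolution}\label{sec:contraction}

In this section $\Psi(0)=0$. Denote the right-hand side of \eqref{eq:ode} by $f_i(F)$, and note that $s/\rho\le\kappa(F)\le1/\rho$ on $\Delta$. By Lemma~\ref{lem:equilibrium}, $\kappa(F^*)=\kappa_*$ and $f(F^*)=0$.

\begin{proposition}\label{prop:contraction}
For all $F,G\in\Delta$,
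\[
\sum\sgn(F_i-G_i)\Big(\frac{f_i(F)}{\kappa(F)}-\frac{f_i(G)}{\kappa(G)}\Big)\le-|F-G|_1.
\]
\end{proposition}

\begin{proof}
Let $z=F-G$, so that $z_{b+1}=0$, and let $a_i=\sgn z_i$, with $\sgn0=0$. Put $p_i(F)=\Psi(F_i)/\sum_j\Psi(F_j)$. Then
\[
f(F)/\kappa(F)=DF-\rho b\,p(F).
\]
By \eqref{eq:abel},
\[
\sum a_i\big((DF)_i-(DG)_i\big)=\sum i\,a_i(z_{i+1}-z_i)\le\sum i\big(|z_{i+1}|-|z_i|\big)=-|z|_1.
\]
For the other term, let $c=\sum a_ip_i(G)\in[-1,1]$. Then $\sum(a_i-c)\Psi(G_i)=0$, and hence
\[
\sum a_i\big(p_i(F)-p_i(G)\big)=\sum(a_i-c)p_i(F)
=\frac{\sum(a_i-c)\big(\Psi(F_i)-\Psi(G_i)\big)}{\sum\Psi(F_i)}.
\]
In the last numerator, both factors of the $i$-th term are nonnegative if $z_i>0$ and nonpositive if $z_i<0$. The term vanishes if $z_i=0$. So the whole expression is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
The field $f$ is continuous and satisfies $\sum f_i=0$ on $\Delta$. Moreover, $f_1\ge0$ where $F_1=0$, $f_{i+1}\ge f_i$ where $F_i=F_{i+1}$ and $i<b$, and $f_b=-1$ where $F_b=1$. Thus $f$ lies in the tangent cone of the compact polytope $\Delta$ at every point. By Nagumo's theorem, a solution in $\Delta$ exists for all $t\ge0$.

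Reparametrize a solution by $\tau(t)=\int_0^t\kappa(F(v))\,dv$. It then solves $dF/d\tau=f(F)/\kappa(F)$. If $z$ is the difference of two solutions of this equation, then $|z|_1$ is absolutely continuous with derivative $\sum\sgn(z_i)\,dz_i/d\tau$ almost everywhere. By Proposition~\ref{prop:contraction}, $e^{\tau}|z|_1$ is nonincreasing. This gives uniqueness in the time $\tau$, and hence in the time $t=\int d\tau/\kappa(F)$. Taking the constant $F^*$ as the second solution and using $\tau(t)\ge st/\rho$ gives the remaining assertions.
\end{proof}

\section{Properties of the smoothed norm}\label{sec:V}

From now on the rule is arbitrary. Put $\ep=(sN)^{-1/2}$ and
\[
\cS=\Big\{\sigma\in\R^b:\ \sum q_i\sigma_i=0,\ \max_i\sigma_i-\min_i\sigma_i\le2\Big\}.
\]
This is a compact subset of $[-2,2]^b$. Define
\begin{equation}\label{eq:V}
V(z)=\max_{\sigma\in\cS}\Big(\sum\sigma_iz_i-\frac\ep2\sum q_i\sigma_i^2\Big),\qquad z\in\R^b.
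\end{equation}

\begin{lemma}\label{lem:V}
We have $|V(z)-V(z')|\le2|z-z'|_1$, and $V(z+tq)=V(z)$ for $t\in\R$. If $\sum y_i=0$, then
\[
|y|_1-\ep b/2\le V(y)\le|y|_1.
\]
\end{lemma}

\begin{proof}
The first two statements are clear from the definition. If $\sum y_i=0$, then $\sum\sigma_iy_i$ is unchanged when a constant is added to all $\sigma_i$. Centering the range of $\sigma$ gives the upper bound. For the lower bound take $\sigma_i=\sgn y_i-c$ with $c=Q^{-1}\sum q_i\sgn y_i$, and note that $\sum q_i\sigma_i^2\le Q\le b$.
\end{proof}

Next we identify a maximizer in \eqref{eq:V}. For $\alpha\in[0,2]$ and $x\in(-\infty,\infty]$, let
\[
[x]_\alpha=\min\big(\alpha,\max(\alpha-2,x)\big).
\]
This is nondecreasing in both $x$ and $\alpha$, and $1$-Lipschitz in each. For a vector $x\in(-\infty,\infty]^b$, the sum $\sum q_i[x_i]_\alpha$ is nonpositive at $\alpha=0$ and nonnegative at $\alpha=2$. Let $\alpha(x)$ be its largest zero in $[0,2]$. This is also the largest $\alpha$ at which the sum is nonpositive, so $\alpha(x)$ is nonincreasing in $x$.

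We will need the maximizer only on the set
\[
\cZ=\Big\{z\in\R^b:\ 0\le\sum z_i\le b/N,\ \text{ and }z_i\ge0\text{ whenever }q_i=0\Big\}.
\]
In this section and the next, a quotient with denominator $\ep q_i=0$ is read as $+\infty$. For $z\in\cZ$, set
\[
\theta(z)=\frac1Q\sum z_i,\qquad x_i(z)=\frac{z_i}{\ep q_i}-\frac{\theta(z)}\ep,\qquad
\sigma_i(z)=[x_i(z)]_{\alpha(x(z))}.
\]

\begin{lemma}\label{lem:gradient}
For $z\in\cZ$, the vector $\sigma(z)$ attains the maximum in \eqref{eq:V}. Consequently, for every $z^0\in\R^b$,
\begin{equation}\label{eq:convex}
V(z)-V(z^0)\le\sum\sigma_i(z)(z_i-z_i^0).
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(z)\in\cS$, $\alpha=\alpha(x(z))$ and $y=z-\theta(z)q$. On $\cS$, the function maximized in \eqref{eq:V} is unchanged if $z$ is replaced by $y$. After this replacement, its gradient at $\sigma$ is $g_i=y_i-\ep q_i\sigma_i$, and $\sum g_i=0$. If $g_i>0$ then $\sigma_i=\alpha$, and if $g_i<0$ then $\sigma_i=\alpha-2$. This also holds when $q_i=0$, since then $g_i=z_i\ge0$ and $\sigma_i=\alpha$.

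Any $\sigma'\in\cS$ has all its coordinates in some interval $[\alpha'-2,\alpha']$. Hence
\[
\sum(\sigma'_i-\sigma_i)g_i\le(\alpha'-\alpha)\sum g_i=0,
\]
and $\sigma$ is a maximizer by concavity. Using $\sigma$ as a competitor in the definition of $V(z^0)$ gives \eqref{eq:convex}.
\end{proof}

We will apply \eqref{eq:convex} with $z$ the state after a random step. The following lemma bounds $\sigma(z)$ by vectors that are known before the step.

\begin{lemma}\label{lem:envelope}
For each $w\in\R^b$ there are $\sigma^-,\sigma^+\in[-2,2]^b$ with the following properties.
\begin{enumerate}
\item $\sigma^-\le\sigma(z)\le\sigma^+$ for all $z\in\cZ$ with $w\le z\le w+\one/N$.
\item $\sum q_i\sigma_i^-\ge-2sb\ep$ and $\sum q_i\sigma_i^+\le2sb\ep$.
\item If $w_i>0$, then $\sigma_i^-\ge-\ep$. If $w_i\le0$ and $q_i>0$, then $\sigma_i^-\le0$.
\item There is $\alpha\in[0,2]$ such that $\sigma_i^+=[(w_i+1/N)/(\ep q_i)]_\alpha$ for all $i$.
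\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_0=b/(NQ)$. By \eqref{eq:q}, $\theta_0\le\ep^2$. Put
\[
x_i^-=\frac{w_i}{\ep q_i}-\frac{\theta_0}\ep,\quad x_i^+=\frac{w_i+1/N}{\ep q_i},\quad
\sigma_i^-=[x_i^-]_{\alpha(x^+)},\quad \sigma_i^+=[x_i^+]_{\alpha(x^-)}.
\]
Then (4) holds by definition. For $z$ as in (1) we have $0\le\theta(z)\le\theta_0$. Therefore $x^-\le x(z)\le x^+$ and $\alpha(x^+)\le\alpha(x(z))\le\alpha(x^-)$, which gives (1). Since $\sum q_i[x_i^-]_{\alpha(x^-)}=0$,
\[
\sum q_i\sigma_i^+\le\sum_{i:\,q_i>0}q_i(x_i^+-x_i^-)\le\frac{b/N+Q\theta_0}{\ep}=\frac{2b}{N\ep}=2sb\ep.
\]
The other half of (2) is symmetric. Finally, (3) follows from $\theta_0/\ep\le\ep$ and $\min(x,0)\le[x]_\alpha\le\max(x,0)$.
\end{proof}

\section{Drift bounds}\label{sec:drift}

To a virtual profile $G$ we associate the vector
\[
z(G)=G-F^*+\one/N.
\]
It belongs to $\cZ$, by \eqref{eq:sumG} and because $q_i=0$ forces $F_i^*=0$. Write $V_n=V(z(F(n)))$. This section proves the following estimate.

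\begin{proposition}\label{prop:drift}
Let $\eta=7\ep+14/N$. Then $|V_{n+1}-V_n|\le4b/N$, and
\[
\E[V_{n+1}-V_n\mid F(n)]\le-\frac{\E[K_{n+1}\mid F(n)]}{M}\,(V_n-b\eta).
\]
\end{proposition}

We treat the two kinds of steps in turn. The first lemma says that an erasure hardly increases $V$ on average, however steep $\Psi_0$ may be.

\begin{lemma}\label{lem:erasure}
Start a cycle from the profile $F$, and let $G$ be the virtual profile just after the erasure. Then
\[
\E V(z(G))-V(z(F))\le 3b\ep\,\E K/M.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:envelope} with $w=F-F^*$. We have $z(F)=w+\one/N$, and $z(G)$ is obtained from it by subtracting $1/N$ from the coordinates $i>J$. So $w\le z(G)\le w+\one/N$. Put $\pi_i=\Psi_0(F_i)$. By \eqref{eq:convex}, Lemma~\ref{lem:envelope}(1) and \eqref{eq:victim},
\[
\E V(z(G))-V(z(F))\le-\frac1N\,\E\sum_{i>J}\sigma_i(z(G))\le-\frac1N\sum\pi_i\sigma_i^-.
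\]

We claim that $(\pi_i-q_i)\sigma_i^-\ge-\ep\pi_i$ for every $i$. If $F_i>F_i^*$, then $\pi_i\ge\Psi(F_i^*)\ge q_i$ and $\sigma_i^-\ge-\ep$, so the claim holds. If $F_i\le F_i^*$, then $\pi_i\le\Psi_0(F_i^*)\le q_i$. In that case either $\sigma_i^-\le0$ or $\pi_i=q_i=0$, and the product is nonnegative.

Combining the claim with Lemma~\ref{lem:envelope}(2) and \eqref{eq:victim}, we obtain
\[
\sum\pi_i\sigma_i^-\ge-2sb\ep-\ep\,\E K\ge-3\ep\,\E K.
\]
It remains to note that $1/N\le b/M$.
\end{proof}

The negative drift comes from the writes.

\begin{lemma}\label{lem:write}
Fix a state with $r\ge1$ free slots and virtual profile $G$, and let $G'$ be the virtual profile after one write. Then
\[
\E V(z(G'))-V(z(G))\le\frac1M\Big(-V(z(G))+4b\ep+\frac{10b}N\Big).
\]
\end{lemma}

\begin{proof}
Write $z=z(G)$ and apply Lemma~\ref{lem:envelope} with $w=z$. By \eqref{eq:convex} and \eqref{eq:beta},
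\begin{equation}\label{eq:write1}
\E V(z(G'))-V(z)\le\frac1N\sum\beta_i\sigma_i^+\le\frac1M\Big(\sum\sigma_i^+(DG)_i+\frac{2b}N\Big).
\end{equation}
Let $u_i=G_i-F_i^*+2/N$ for $1\le i\le b+1$. Then $u_i=z_i+1/N$ for $i\le b$, $u_{b+1}=2/N$, and
\begin{equation}\label{eq:split}
(DG)_i=q_i/\kappa_*+i(u_{i+1}-u_i).
\end{equation}
Since $\kappa_*\ge s$ by \eqref{eq:q}, Lemma~\ref{lem:envelope}(2) gives
\begin{equation}\label{eq:write2}
\sum\sigma_i^+q_i/\kappa_*\le2b\ep.
\end{equation}

For the second term in \eqref{eq:split}, take $\alpha$ from Lemma~\ref{lem:envelope}(4) and define
\[
\phi_i(v)=\max_{\alpha-2\le a\le\alpha}\big(av-\ep q_ia^2/2\big),\qquad1\le i\le b+1.
\]
For $i\le b$, the maximum defining $\phi_i(u_i)$ is attained at $a=\sigma_i^+$. This includes the case $q_i=0$, where $u_i>0$ and $\sigma_i^+=\alpha$. Using $q_i\le q_{i+1}$ and $a^2\le4$, we get
\[
\sigma_i^+(u_{i+1}-u_i)\le\phi_i(u_{i+1})-\phi_i(u_i)\le\phi_{i+1}(u_{i+1})-\phi_i(u_i)+2\ep(q_{i+1}-q_i).
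\]
Multiply by $i$ and sum. By \eqref{eq:abel} and $\phi_{b+1}(2/N)\le4/N$,
\begin{equation}\label{eq:write3}
\sum i\sigma_i^+(u_{i+1}-u_i)\le\frac{4b}N-\sum\phi_i(u_i)+2\ep(b-Q).
\end{equation}

It remains to compare $\sum\phi_i(u_i)$ with $V(z)$. The choice $a=\alpha-1+\sgn u_i$ shows that
\[
\phi_i(u_i)\ge|u_i|+(\alpha-1)u_i-2\ep q_i.
\]
Let $y=z-\theta(z)q$. Then $\sum y_i=0$ and $u_i\ge y_i$, so that
\[
\sum|u_i-y_i|=\sum u_i\le2b/N.
\]
Lemma~\ref{lem:V} gives $V(z)=V(y)\le|y|_1$. Therefore
\[
\sum\phi_i(u_i)\ge V(z)-4b/N-2\ep Q.
\]
The right-hand side of \eqref{eq:write3} is thus at most $-V(z)+8b/N+2b\ep$. Inserting this and \eqref{eq:write2} into \eqref{eq:write1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
By \eqref{eq:GF} and Lemma~\ref{lem:V}, $V(z(G))$ stays within $4b/N$ of $V_n$ during the cycle and at its end. This gives the first claim. By Lemma~\ref{lem:write}, it also shows that each write has conditional expected increment at most
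\[
(-V_n+4b\ep+14b/N)/M.
\]
The number $K_{n+1}$ of writes is known once the erasure has taken place. Sum over the writes, average over the erasure, and add the bound of Lemma~\ref{lem:erasure}.
\end{proof}

\section{Proof of Theorem~\ref{thm:chain}}\label{sec:proof}

The left-hand sides of \eqref{eq:main-profile} and \eqref{eq:main-wa} are at most $1$. We may therefore assume $\ep\le1/12$. Note that $1/N\le\ep^2$.

\begin{proof}[Proof of \eqref{eq:main-profile}]
Let $Y_n=(V_n-b\eta)_+$ and $\gamma=sb/M=s/(\rho N)$. For real $a$ and $\delta$ we have $(a+\delta)_+^2\le a_+^2+2a_+\delta+\delta^2$. Proposition~\ref{prop:drift} and \eqref{eq:victim} then give
\[
\E[Y_{n+1}^2\mid F(n)]\le(1-2\gamma)_+Y_n^2+16b^2/N^2.
\]
By iteration,
\[
\E Y_n^2\le e^{-2\gamma n}Y_0^2+\frac{16b^2}{N^2\min(2\gamma,1)}\le e^{-2\gamma n}Y_0^2+8b^2\ep^2.
\]
By Lemma~\ref{lem:V}, $|V_n-V(F(n)-F^*)|\le2b/N$. The same lemma then yields $Y_0\le b\|F(0)-F^*\|$ and
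\[
\|F(n)-F^*\|\le\frac{V_n}b+\frac2N+\frac\ep2\le\frac{Y_n}b+\frac{15}2\ep+16\ep^2.
\]
Take $L^2$ norms and use $15/2+\sqrt8+16/12<12$.
\end{proof}

Closeness of $F$ to $F^*$ does not by itself control $\E K=\sum\E\Psi_0(F_i)$, because $\Psi_0$ may be steep or discontinuous at $0$. We get around this by testing the balance equations against $F^*$, which is small wherever $\Psi_0$ is steep.

\begin{proof}[Proof of \eqref{eq:main-wa}]
The chain almost surely enters a recurrent class. By the ergodic theorem, $b/A_N$ is then the mean of $K$ under the stationary law of that class. So it suffices to bound $|\E K-Q|/b$ for a cycle that starts from a stationary profile $F$. Letting $n\to\infty$ in \eqref{eq:main-profile} shows that $\E\|F-F^*\|\le12\ep$.

Put $H=\sum F_i^*q_i$. Both sequences are nondecreasing, so Chebyshev's sum inequality gives $H\ge sQ$. Let $\beta^{(k)}$ be the vector \eqref{eq:beta} at the $k$-th write. Since $\sum F_i^*F_i$ has mean increment zero over a cycle,
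\begin{equation}\label{eq:balance}
\E\sum F_i^*\Psi_0(F_i)=\E\sum_{k=1}^K\sum_iF_i^*\beta_i^{(k)}.
\end{equation}

The function $\Psi_0$ is concave and nondecreasing, and it vanishes at $0$. Hence $u|\Psi_0(v)-\Psi_0(u)|\le\Psi_0(u)|v-u|\le|v-u|$ for $u,v\in[0,1]$. As $q_i=\Psi_0(F_i^*)$ whenever $F_i^*>0$, the left-hand side of \eqref{eq:balance} is within $\E|F-F^*|_1\le12b\ep$ of $H$.

For the right-hand side, summation by parts gives, with $q_0=0$,
\[
\sum F_i^*(DG)_i=\frac H{\kappa_*}-\sum\Big(F_i^*+\frac{q_{i-1}}{\kappa_*}\Big)(G_i-F_i^*).
\]
The coefficients in the last sum lie between $0$ and $1+\rho/s=1/s$. By \eqref{eq:beta} and \eqref{eq:GF},
\[
\Big|\sum F_i^*\beta_i^{(k)}-\frac HQ\Big|\le\frac{\|F-F^*\|+2/N}{\rho s}+\frac1{\rho N}\le\frac{\|F-F^*\|+3\ep^2}{\rho s}.
\]
Insert both estimates into \eqref{eq:balance}, and use $K\le b$ and $\rho s\le1/4$. This gives
\[
s\,|\E K-Q|\le\frac HQ\,|\E K-Q|\le12b\ep+\frac{b(12\ep+3\ep^2)}{\rho s}\le\frac{16b\ep}{\rho s}.
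\]
Since $Q/b=1/A$, the proof is complete.
\end{proof}

For a fixed smooth rule one can say more. The first assertion below follows from the linearization argument of Gast \cite{Gast}, which is short enough to give in full.

\begin{proposition}\label{prop:smooth}
Fix $b\ge2$, $\rho$, and a rule $\Psi\in C^2[0,1]$ with $\Psi(0)=0$. Let $N\to\infty$ with $\rho bN$ an integer. Then $A_N=A+O(1/N)$. Moreover, there is $c>0$ such that every stationary profile satisfies $\E\|F-F^*\|^2\ge c/N$ for large $N$.
\end{proposition}

\begin{proof}
Let $F$ be stationary and let $\xi$ be its increment over one cycle. By \eqref{eq:victim}, \eqref{eq:beta} and \eqref{eq:GF},
\begin{equation}\label{eq:increment}
\E[\xi\mid F]=f(F)/N+O(N^{-2}).
\end{equation}
Thus $\E f(F)=O(1/N)$. Let $B$ be the derivative of $f$ at $F^*$. Taylor's formula and \eqref{eq:main-profile} give $B\,\E(F-F^*)=O(1/N)$.

The recursion in Lemma~\ref{lem:equilibrium} shows that $0<F_1^*<\dots<F_b^*<1$. So if $\sum y_i=0$, we may apply Proposition~\ref{prop:contraction} to $F^*+\delta y$ and $F^*$, divide by $\delta$ and let $\delta\downarrow0$. We obtain $|By|_1\ge\kappa_*|y|_1$. Hence $\E(F-F^*)=O(1/N)$. A second use of Taylor's formula gives $\E K=\sum\E\Psi(F_i)=Q+O(1/N)$, which is the first assertion.

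For the second, stationarity of the squared Euclidean distance to $F^*$ gives $\E|\xi|_2^2=-2\E\langle F-F^*,\xi\rangle$. By \eqref{eq:increment} and \eqref{eq:main-profile}, there is a constant $C$ such that
\[
\E|\xi|_2^2\le CN^{-1}\E\|F-F^*\|^2+O(N^{-5/2}).
\]
On the other hand, $F\to F^*$ in probability. So with probability bounded away from zero, the victim is empty and its $b$ new pages come from $b$ other blocks of load $1$. On this event $\xi_1=(b-1)/N$. Thus $N^2\E|\xi|_2^2$ is bounded away from zero, and the claim follows.
\end{proof}

\section{Properties of the equilibrium}\label{sec:profile}

For the greedy rule, the recursion in Lemma~\ref{lem:equilibrium} can be solved:
\[
F_i^*=\Big(1-\frac1{\kappa_*}\sum_{j=i}^b\frac1j\Big)_+.
\]
At most one of the $q_i$ lies strictly between $0$ and $1$. This agrees with the finding of \cite{BI} that the load of the victim concentrates on two consecutive values.

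For a general rule we describe the equilibrium when $b$ is large. Put
\[
\Lambda(u)=\int_u^1\frac{dv}{\Psi(v)},\qquad R(\kappa)=\int_0^1e^{-\kappa\Lambda(u)}\,du.
\]
Since $1-u\le\Lambda(u)\le\log(1/u)$, the function $R$ decreases strictly from $1$ to $0$ and satisfies $R(\kappa)\le1/\kappa$. Let $\kappa_\infty\in(0,1/\rho]$ be the solution of $R(\kappa_\infty)=\rho$.

\begin{proposition}\label{prop:large-b}
For every $b$, every $\rho$ and every rule,
\[
\Big|\frac1A-\rho\kappa_\infty\Big|\le\frac{12}{\rho b}.
\]
\end{proposition}

\begin{proof}
Put $F_0^*=0$, and let $\ell(u)=i$ for $u\in(F_i^*,F_{i+1}^*]$ and $0\le i\le b$. Then $\int_0^1\ell(u)\,du=\rho b$. We claim that $X(u)=be^{-\kappa_*\Lambda(u)}$ satisfies
\begin{equation}\label{eq:quantile}
\ell(u)-1\le X(u)\le\ell(u)+1+\log(1/u),\qquad0<u\le1.
\end{equation}
If $q_j>0$, then $q_j\le\Psi\le q_{j+1}$ on $[F_j^*,F_{j+1}^*]$, and this interval has length $q_j/(\kappa_*j)$. With $a_j=q_j/q_{j+1}\in(0,1]$, it follows that
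\begin{equation}\label{eq:Lambda}
\frac{a_j}j\le\kappa_*\int_{F_j^*}^{F_{j+1}^*}\frac{dv}{\Psi(v)}\le\frac1j.
\end{equation}

The lower bound in \eqref{eq:quantile} is trivial if $\ell(u)\le1$. If $\ell(u)=i\ge2$, then $q_j>0$ for all $j\ge i$. So $\kappa_*\Lambda(u)\le\sum_{j=i}^b1/j\le\log(b/(i-1))$, as required.

For the upper bound, we show by downward induction that
\[
X(F_j^*)\le j+\log(1/q_j)\qquad\text{whenever }F_j^*>0.
\]
This holds for $j=b+1$. Assume it for $j+1$, and put $L=j+1+\log(1/q_{j+1})$, so that $L\ge j+a_j$. By \eqref{eq:Lambda},
\[
X(F_j^*)\le Le^{-a_j/j}\le L\Big(1-\frac{a_j}{j+a_j}\Big)\le L-a_j\le j+\log(1/q_j),
\]
where the last step uses $1-a_j\le\log(1/a_j)$. Now if $\ell(u)=i$, then $X(u)\le X(F_{i+1}^*)$ and $q_{i+1}\ge F_{i+1}^*\ge u$. This proves \eqref{eq:quantile}.

Integrating \eqref{eq:quantile} gives $|R(\kappa_*)-\rho|\le2/b$. Both $\kappa_*$ and $\kappa_\infty$ lie in $(0,1/\rho]$, and on this interval
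\[
-R'(\kappa)=\int_0^1\Lambda(u)e^{-\kappa\Lambda(u)}\,du\ge\int_0^1(1-u)u^{1/\rho}\,du=\frac{\rho^2}{(1+\rho)(1+2\rho)}\ge\frac{\rho^2}6.
\]
Hence $|\kappa_*-\kappa_\infty|\le12/(\rho^2b)$. Multiplying by $\rho$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lambert}]
For $\Psi\equiv1$ we have $R(\kappa)=(1-e^{-\kappa})/\kappa$. Thus $x=e^{-\kappa_\infty}$ satisfies $1-x=\rho\kappa_\infty$ and $x<R(\kappa_\infty)=\rho$. It follows that
\[
(-x/\rho)e^{-x/\rho}=-\rho^{-1}e^{-1/\rho}\qquad\text{and}\qquad -x/\rho>-1.
\]
So $\rho\kappa_\infty=1+\rho W(-\rho^{-1}e^{-1/\rho})$. Now combine Proposition~\ref{prop:large-b} with \eqref{eq:main-wa}.
\end{proof}

\end{document}
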